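\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\len}{\mathcal{H}^1}
\newcommand{\vep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}
\title[Point derivations and Gleason parts of Swiss cheeses]{Bounded point derivations and\\ Gleason parts of Swiss cheeses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that if a compact plane set $K$ has empty interior, then every nontrivial Gleason part of $R(K)$ contains points with no nonzero bounded point derivation. It is also proved that every Swiss cheese contains a Swiss cheese whose nonpeak points form a single Gleason part of full area, and hence that such a part can occur with no nonzero bounded point derivations at all. These results answer a question and confirm a conjecture of Izzo.
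\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact subset of the plane, and let $R(K)$ be the uniform closure on $K$ of the rational functions with poles off $K$. When $K$ has empty interior there is no disc on which the functions in $R(K)$ could be holomorphic, and yet $R(K)$ can be smaller than $C(K)$. The standard examples are the Swiss cheeses. In these examples two traces of analyticity can survive. Every nonpeak point lies in a nontrivial Gleason part, and some nonpeak points may carry nonzero bounded point derivations.

Alexander Izzo \cite[Section~7]{I1} raised two problems about the extreme ways in which these phenomena might be related. He asked whether there is a Swiss cheese with a nonzero bounded point derivation at \emph{every} nonpeak point. He also conjectured that there is a Swiss cheese whose nonpeak points form a single Gleason part of full area but which has a nonzero bounded point derivation at \emph{no} point. In this paper we answer the question in the negative and prove the conjecture.

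\begin{theorem}\label{question}
If the compact plane set $K$ has empty interior, then every nontrivial Gleason part of $R(K)$ contains a Cantor set of points at which there is no nonzero bounded point derivation. In particular, no Swiss cheese has a nonzero bounded point derivation at every nonpeak point.
\end{theorem}

\begin{theorem}\label{conjecture}
There is a classical Swiss cheese $K$ such that the nonpeak points for $R(K)$ form a single Gleason part of full area in $K$, and $R(K)$ has no nonzero bounded point derivations.
\end{theorem}

The word \emph{bounded} cannot be dropped from either theorem, since Andrew Browder \cite{B1} showed that $R(K)$ has a nonzero, possibly unbounded, point derivation at each nonpeak point. Several possibilities for the bounded ones have long been known. John Wermer \cite{We} constructed a Swiss cheese with none, Browder found one that has them at almost every point (see \cite{We}), and Anthony O'Farrell \cite{OF} found one that has them at exactly one point. Alfred Hallstrom \cite{H} characterized the points in question by means of analytic capacity. Our arguments make no use of capacity.

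We will obtain Theorems~\ref{question} and~\ref{conjecture} from two more general results. The first concerns the \emph{norm topology} that $K$ inherits from the dual space of $R(K)$. By a \emph{modulus} we mean a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Denote by $E_\omega$ the set of points $x\in K$ that have a complex representing measure $\mu$ with
\begin{equation}\label{modulus}
\int\frac{d|\mu|(z)}{\omega(|z-x|)}<\infty .
\end{equation}
For $\omega(t)=t$ this set contains every point at which there is a nonzero bounded point derivation.

\begin{theorem}\label{category}
Let $K$ be any compact plane set, and let $P$ be a nontrivial Gleason part of $R(K)$ with its norm topology.
\begin{enumerate}
\item[(i)] A point of $P$ has a compact neighborhood in $P$ if and only if it is an interior point of $K$ in the plane.
\item[(ii)] Let $U$ be the complement in $P$ of the norm closure of $\intr K$. For each modulus $\omega$, the set $E_\omega\cap U$ is of first category in $U$.
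\item[(iii)] If there is a nonzero bounded point derivation at every point of $P$, then $P\cap\intr K$ is norm dense in $P$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{subcheese}
Every Swiss cheese contains a classical Swiss cheese $L$ such that the nonpeak points for $R(L)$ form a single Gleason part of full area in $L$.
\end{theorem}

Thus for $R(K)$, bounded point derivations throughout a Gleason part force that part to contain an open disc. Category cannot be replaced by measure here. We will see that the nonpeak points without nonzero bounded point derivations can form a null set for any prescribed Hausdorff measure.

Joel Feinstein and Matthew Heath \cite{FH} showed how to pass from a Swiss cheese to a classical one contained in it. What Theorem~\ref{subcheese} adds is control of the Gleason parts. Applied to the strongly regular example of Izzo \cite{I2}, it gives the following strengthening of Theorem~\ref{conjecture}.

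\begin{corollary}\label{regular}
There is a classical Swiss cheese $K$ such that $R(K)$ is strongly regular and its nonpeak points form a single Gleason part of full area in $K$.
\end{corollary}

Our last theorem, which is proved by an explicit construction, contains both Theorem~\ref{conjecture} and the existence of a Swiss cheese like O'Farrell's.

\begin{theorem}\label{prescribed}
Let $E$ be a compact, nowhere dense, possibly empty, subset of the open unit disc. There is a classical Swiss cheese $K\supset E$ such that the nonpeak points for $R(K)$ form a single Gleason part of full area in $K$, and $R(K)$ has a nonzero bounded point derivation at $x$ if and only if $x\in E$.
\end{theorem}

Section~\ref{prelim} collects definitions and known results. Section~\ref{bridges} gives a geometric condition under which a Swiss cheese has just one nontrivial Gleason part. The proofs of Theorems~\ref{question} and~\ref{category} occupy Section~\ref{generic}, and those of the remaining results occupy Section~\ref{single}.

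\section{Preliminaries}\label{prelim}

General references for this section are \cite{B2} and \cite{G}. Throughout, $K$ is a compact plane set. We write $\Delta(a,r)$ for the open disc with center $a$ and radius $r$, $D$ for $\Delta(0,1)$, $m$ for area, $\len$ for one-dimensional Hausdorff measure (length), and $\chi_S$ for the characteristic function of a set $S$. The notation $\intr K$ always refers to the topology of the plane. We will often use the inequality
\begin{equation}\label{newton}
\int_{\Delta(a,r)}\frac{dm(w)}{|z-w|}\leq 2\pi r\qquad (z\in\C).
\end{equation}

A \emph{Swiss cheese} is a set
\[
K=\ol\Delta(a_0,r_0)\sm\bigcup_{j=1}^\infty\Delta(a_j,r_j),\qquad \sum_{j=1}^\infty r_j<\infty,
\]
that has empty interior and positive area. It is \emph{classical} if the deleted discs have pairwise disjoint closures contained in $\Delta(a_0,r_0)$ and $\sum_{j\geq1}r_j<r_0$. In that case the circles $C_j=\partial\Delta(a_j,r_j)$, $j\geq0$, lie in $K$. We call them the \emph{boundary circles} of $K$. For every Swiss cheese, $R(K)\neq C(K)$, and there are nonpeak points.

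A point $x\in K$ is a \emph{peak point} if some $f\in R(K)$ satisfies $f(x)=1$ and $|f|<1$ on $K\sm\{x\}$. The points of the boundary circles of a classical Swiss cheese are peak points. The algebra $R(K)$ is \emph{strongly regular} if, for each $x\in K$, every function in $R(K)$ vanishing at $x$ is a uniform limit of functions in $R(K)$ vanishing near $x$.

A \emph{complex representing measure} for $x$ is a complex measure $\mu$ on $K$ with $\int f\,d\mu=f(x)$ for all $f\in R(K)$. A positive one is called a \emph{representing measure}. The point $x$ is a nonpeak point if and only if it has a complex representing measure with no mass at $x$.

The norm topology on $K$ is given by the metric
\[
d(x,y)=\sup\{\,|f(x)-f(y)|: f\in R(K),\ \|f\|\leq1\,\}.
\]
This metric is complete, and its topology is at least as fine as the Euclidean one. The \emph{Gleason parts} are the classes of the equivalence relation $d(x,y)<2$. They are open and closed in the norm topology. A part is \emph{nontrivial} if it is not a singleton. The part of a peak point is a singleton.

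The next lemma is a quantitative form of the argument by which Browder \cite{B1} proved Corollary~\ref{density}. Estimates of this kind under hypotheses like (\ref{modulus}) were developed by James Wang \cite{Wa}.

\begin{lemma}\label{estimate}
Let $\mu$ be a complex representing measure for $x$, and set
\[
\theta(r)=\int\min\Bigl\{1,\frac{r}{|z-x|}\Bigr\}\,d|\mu|(z).
\]
For $r>0$ and $0<\vep\leq1$, all points $y\in\Delta(x,r)$ outside a set of area at most $8\vep^{-1}\theta(r)\,\pi r^2$ lie in $K$ and satisfy $d(x,y)<\vep$.
\end{lemma}

\begin{proof}
For $y\neq x$ put $t(y)=|y-x|\int|z-y|^{-1}\,d|\mu|(z)$. If $y\notin K$, then $(x-y)^{-1}=\int(z-y)^{-1}\,d\mu(z)$, so $t(y)\geq1$. If $y\in K$ and $t(y)<\infty$, then for each rational function $f$ with poles off $K$,
\[
\frac{f(x)-f(y)}{x-y}=\int\frac{f(z)-f(y)}{z-y}\,d\mu(z),
\]
so $d(x,y)\leq2t(y)$. Thus the conclusion holds wherever $t(y)<\vep/2$.

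We have
\[
\int_{\Delta(x,r)}\frac{dm(y)}{|z-y|}\leq4\pi r\min\Bigl\{1,\frac r{|z-x|}\Bigr\}.
\]
This follows from (\ref{newton}) when $|z-x|\leq2r$, and from $|z-y|\geq|z-x|/2$ otherwise. Hence $\int_{\Delta(x,r)}t\,dm\leq4\theta(r)\pi r^2$, and Chebyshev's inequality finishes the proof.
\end{proof}

If $\mu$ has no mass at $x$, then $\theta(r)\to0$ as $r\to0$. This gives Browder's density theorem.

\begin{corollary}\label{density}
If $x$ is a nonpeak point and $\vep>0$, then the set $\{y\in K: d(x,y)<\vep\}$ has area density $1$ at $x$. In particular, the Gleason part of $x$ has positive area and has no isolated points in the norm topology.
\end{corollary}

A \emph{point derivation} at $x$ is a linear functional $\psi$ on $R(K)$ such that $\psi(fg)=\psi(f)g(x)+f(x)\psi(g)$. On rational functions it is given by $\psi(f)=\psi(z)f'(x)$. So there is a nonzero bounded point derivation at $x$ exactly when there is a constant $M$ with
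\begin{equation}\label{bpd}
|f'(x)|\leq M\|f\|
\end{equation}
for all rational $f$ with poles off $K$. The following two lemmas are standard. For the first, see Wilken \cite{Wi}.

\begin{lemma}\label{wilken}
If there is a nonzero bounded point derivation at $x$, then $x$ has a complex representing measure $\mu$ with $\int|z-x|^{-1}\,d|\mu|<\infty$.
\end{lemma}

\begin{proof}
Normalize the derivation $\psi$ so that $\psi(z)=1$, and represent it by a measure $\sigma$ on $K$. Since $\psi((z-x)f)=f(x)$, we can take $\mu=(z-x)\sigma$.
\end{proof}

\begin{lemma}\label{cauchy}
Let $K$ be a classical Swiss cheese, and let $x\in K$ lie on no boundary circle. If $\sum_j r_j\dist(x,C_j)^{-2}<\infty$, then there is a nonzero bounded point derivation at $x$.
\end{lemma}

\begin{proof}
A rational function with poles off $K$ has poles in only finitely many of the deleted discs. Cauchy's formula for the derivative therefore gives (\ref{bpd}) with $M=\sum_{j\geq0}r_j\dist(x,C_j)^{-2}$.
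\end{proof}

The \emph{Cauchy transform} of a compactly supported measure $\nu$ is
\[
\hat\nu(y)=\int\frac{d\nu(z)}{z-y}.
\]
The integral converges absolutely for almost every $y$, and $\partial\hat\nu/\partial\bar y=-\pi\nu$ in the sense of distributions. We will use the abstract F.~and M.~Riesz theorem in the following known form.

\begin{lemma}\label{riesz}
Let $\nu$ be a measure on $K$ that annihilates $R(K)$, and let $P$ be a Gleason part. There is a Borel set $S$ such that the Cauchy transform of $\chi_S\nu$ equals $\chi_P\hat\nu$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $x\in P$. By the abstract F.~and M.~Riesz theorem (\cite{KS}; see also \cite[Section~II.7]{G}), $\nu=\nu_a+\nu_s$, where both summands annihilate $R(K)$, the measure $\nu_a$ is absolutely continuous with respect to some representing measure for $x$, and $\nu_s$ is singular to all representing measures for $x$. The summands are mutually singular, so $\nu_a=\chi_S\nu$ for some Borel set $S$. Their Cauchy transforms vanish off $K$.

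We use three facts from \cite[Chapters~II and~VI]{G}.
\begin{enumerate}
\item[(a)] If $\mu$ is a complex representing measure for $y$, then some representing measure for $y$ is absolutely continuous with respect to $|\mu|$.
\item[(b)] Representing measures for points of different parts are mutually singular.
\item[(c)] Each representing measure for a point of $P$ is absolutely continuous with respect to some representing measure for $x$.
\end{enumerate}
Let $y\in K$ satisfy $\int|z-y|^{-1}\,d|\nu|<\infty$. If $\sigma$ is $\nu_a$ or $\nu_s$ and $\hat\sigma(y)\neq0$, then $\hat\sigma(y)^{-1}(z-y)^{-1}\sigma$ is a complex representing measure for $y$. Hence (a) and (b) give $\hat\nu_a(y)=0$ when $y\notin P$, while (a) and (c) give $\hat\nu_s(y)=0$ when $y\in P$.
\end{proof}

A measurable plane set $P$ has \emph{finite perimeter} if the distributional gradient $\nabla\chi_P$ is a finite measure. We will need the structure theorem for such sets; see \cite[Corollary~1]{ACMM} or \cite[4.2.25]{Fed}.

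\begin{lemma}\label{jordan}
If $P$ is a bounded plane set of finite perimeter, then there are at most countably many rectifiable Jordan curves $\Gamma_i$ such that the total variation $|\nabla\chi_P|$ is the restriction of $\len$ to $\bigcup_i\Gamma_i$.
\end{lemma}

\section{Swiss cheeses without bridges}\label{bridges}

Disjointness of the deleted discs does not by itself keep a set in one piece as far as Gleason parts are concerned. In the familiar string of beads (see \cite{G}), discs strung along a segment separate two parts when they cover almost all of the segment. We show that for a classical Swiss cheese, something of this kind is the only possible obstruction.

\begin{definition}
Let $K$ be a classical Swiss cheese, and let $\Sigma$ be the union of its boundary circles. A \emph{bridge} for $K$ is an arc $\gamma$ in the plane that meets two different boundary circles and satisfies $\len(\gamma\sm\Sigma)=0$.
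\end{definition}

Sets of finite perimeter were used earlier in the study of $R(K)$ by Dmitry Khavinson \cite{Kh}. In the following proof they enter because each nontrivial Gleason part turns out to be such a set.

\begin{theorem}\label{criterion}
If the classical Swiss cheese $K$ has no bridge, then the nonpeak points for $R(K)$ form a single Gleason part of full area in $K$.
\end{theorem}

\begin{proof}
Let $\nu$ be the measure $dz/2\pi i$ on $\Sigma$, with $C_0$ oriented positively and the other boundary circles negatively. Integrating over one circle at a time gives
\[
\hat\nu(y)=\chi_K(y)
\]
at each $y\notin\Sigma$ where the integral converges absolutely. In particular $\hat\nu=0$ off $K$, so $\nu$ annihilates $R(K)$. For almost every $y\in K$, the measure $(z-y)^{-1}\nu$ is then a complex representing measure for $y$ with no mass at $y$. So there are nonpeak points.

Let $P$ be the Gleason part of any nonpeak point. By Lemma~\ref{riesz} there is a Borel set $S\subset\Sigma$ such that $\chi_P$ agrees almost everywhere with the Cauchy transform of $\chi_S\nu$. Therefore
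\[
\frac{\partial\chi_P}{\partial\bar z}=-\pi\chi_S\nu .
\]
Since $\chi_P$ is real, its two partial derivatives are the real and imaginary parts of $-2\pi\chi_S\nu$. Thus $P$ has finite perimeter, and $|\nabla\chi_P|$ is the restriction of $\len$ to $S$. By Lemma~\ref{jordan}, the set $S$ coincides, up to a set of length zero, with a union of Jordan curves $\Gamma_i$.

Each $\Gamma_i$ satisfies $\len(\Gamma_i\sm\Sigma)=0$. Because there is no bridge, $\Gamma_i$ meets exactly one boundary circle $C_j$. The set $\Gamma_i\sm C_j$ is relatively open in $\Gamma_i$ and has length zero, so it is empty. Hence $\Gamma_i=C_j$.

It follows that $\chi_S\nu$ is the restriction of $\nu$ to a union of whole boundary circles. At a point of $K\sm\Sigma$, the circle $C_0$ contributes $1$ to the Cauchy transform and every other boundary circle contributes $0$. Consequently $\chi_P$ is almost everywhere constant on $K$. By Corollary~\ref{density}, $P$ has positive area, so $P$ has full area in $K$. Two distinct parts cannot both have full area, so $P$ contains all the nonpeak points. Being nontrivial, it contains no peak point.
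\end{proof}

\section{Nonpeak points without bounded point derivations}\label{generic}

The proof of Theorem~\ref{category} sets two facts against each other. Condition (\ref{modulus}) confines a point to a countable union of norm compact sets, whereas Browder's density theorem prevents a nontrivial part from being locally compact except at interior points of $K$.

\begin{lemma}\label{compact}
Let $\omega$ be a modulus, and let $E_{\omega,n}$ be the set of points $x\in K$ that have a complex representing measure for which the integral in {\rm(\ref{modulus})} is at most $n$. Then
\[
d(x,y)\leq130\,n\,\omega(|x-y|)\qquad(x,y\in E_{\omega,n}).
\]
In particular, the norm closure of $E_{\omega,n}$ is norm compact.
\end{lemma}

\begin{proof}
As $\omega$ is increasing and concave, $\min\{1,r/s\}\leq\omega(r)/\omega(s)$ for all $r,s>0$. So at each point of $E_{\omega,n}$, Lemma~\ref{estimate} applies with $\theta(r)\leq n\omega(r)$.

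Let $x$ and $y$ be distinct points of $E_{\omega,n}$, and put $r=|x-y|$ and $\vep=65n\omega(r)$. We must show that $d(x,y)\leq2\vep$. This is clear if $\vep>1$. If $\vep\leq1$, the exceptional sets that Lemma~\ref{estimate} gives for $x$ and for $y$ have combined area at most $\frac{16}{65}\pi r^2$. The set $\Delta(x,r)\cap\Delta(y,r)$ contains a disc of radius $r/2$, whose area is larger than that. So there is a point $w\in K$ with $d(x,w)<\vep$ and $d(y,w)<\vep$, and the inequality follows.

The inequality shows that $E_{\omega,n}$ is totally bounded for $d$, and $d$ is complete.
\end{proof}

\begin{lemma}\label{interior}
If a nonpeak point $x$ has a compact neighborhood in the norm topology, then $x\in\intr K$.
\end{lemma}

\begin{proof}
Choose $0<\delta<1$ so that
\[
F=\{\,y\in K: d(x,y)\leq2\delta\,\}
\]
is norm compact. Then $F$ is compact in the plane, and the two topologies agree on $F$. Hence there is an $r>0$ such that $d(x,y)<\delta$ for all $y\in F\cap\Delta(x,2r)$. We claim that $\Delta(x,r)\subset F$.

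Suppose instead that $w\in\Delta(x,r)\sm F$, and let $y$ be a point of $F$ nearest to $w$ in the Euclidean metric. Then $|y-w|\leq|x-w|<r$, so $|y-x|<2r$ and $d(x,y)<\delta$. Thus $y$ lies in the part of $x$ and is a nonpeak point. Moreover, $F$ contains every $v\in K$ with $d(y,v)<\delta$. By Corollary~\ref{density}, the set $F$ has area density $1$ at $y$. But the disc $\Delta(w,|y-w|)$ is disjoint from $F$ and has density $1/2$ at $y$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{question} and~\ref{category}]
By the Schwarz lemma, the norm and Euclidean topologies agree on $\intr K$, and this set is norm open. Together with Lemma~\ref{interior}, this proves Theorem~\ref{category}(i).

By (i), no norm compact set contains a nonempty norm open subset of $U$. So by Lemma~\ref{compact}, each set $E_{\omega,n}\cap U$ is nowhere dense in $U$. The union of these sets is $E_\omega\cap U$, and (ii) follows.

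The set $U$ is open in the complete metric space $(K,d)$, and by Corollary~\ref{density} it has no isolated points. Suppose that $U$ is nonempty, and take $\omega(t)=t$. By (ii) and the Baire category theorem, $U\sm E_\omega$ contains a dense $G_\delta$ subset of $U$. Such a subset is completely metrizable and has no isolated points, so it contains a Cantor set. Being norm compact, this is also a Cantor set in the plane. By Lemma~\ref{wilken}, there is no nonzero bounded point derivation at any of its points.

Under the hypothesis of (iii), therefore, $U$ must be empty, which is the assertion of (iii). When $K$ has empty interior we have $U=P$, and we obtain Theorem~\ref{question}.
\end{proof}

The usual construction of a Swiss cheese with many bounded point derivations shows that the set found in Theorem~\ref{question} can be very thin.

\begin{proposition}
Let $h$ be a continuous increasing function on $[0,\infty)$ with $h(0)=0$. There is a classical Swiss cheese for which the set of nonpeak points with no nonzero bounded point derivation has Hausdorff $h$-measure zero.
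\end{proposition}

\begin{proof}
Choose $0<t_j\leq1$ with $h(2t_j)\leq2^{-j}$, and fix a dense sequence in $D$. Inductively, let $a_j$ be the first term of that sequence outside the closures of the discs already chosen. Choose $0<r_j\leq4^{-j}t_j^2$ so that $\ol\Delta(a_j,r_j)$ lies in $D$ and misses those closures. Deleting the discs $\Delta(a_j,r_j)$ from $\ol D$ gives a classical Swiss cheese.

A nonpeak point $x$ lies on no boundary circle. If it belongs to only finitely many of the discs $\Delta(a_j,t_j)$, then $\dist(x,C_j)\geq t_j/2$ for all large $j$, and Lemma~\ref{cauchy} applies. The set of points belonging to infinitely many of these discs has $h$-measure zero, because $\sum h(2t_j)<\infty$.
\end{proof}

\section{A single Gleason part without\\ bounded point derivations}\label{single}

To prove Theorem~\ref{subcheese} we cover the deleted discs by an extremal family of discs. The extremal problem, including the use of the sum of the squares of the radii to break ties, is adapted from Feinstein, Morley, and Yang \cite{FMY}, who used it to make the discs disjoint. The next lemma will show that an extremal family also has no bridges.

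\begin{lemma}\label{enclose}
Let $\gamma$ be a nonempty compact connected plane set. Let $\{B_k\}_{k\in I}$ be a countable family of closed discs, each meeting $\gamma$, whose radii have finite sum $s$. If $\len(\gamma\sm\bigcup_kB_k)=0$, then $\bigcup_kB_k$ is contained in a closed disc of radius $s$.
\end{lemma}

\begin{proof}
Two open discs that meet lie in an open disc whose radius is the sum of their radii. By induction, the same is true of any finite family of open discs with connected union.

Fix $\vep>0$ and a finite set $I_0\subset I$. Enlarge each $B_k$ slightly to an open disc, and cover $\gamma\sm\bigcup_kB_k$ by further open discs that meet $\gamma$, so that all the radii together sum to less than $s+\vep$. Select finitely many of these discs that cover $\gamma$ and include the enlargements of the $B_k$ with $k\in I_0$. Their union is connected. So $\gamma\cup\bigcup_{k\in I_0}B_k$ lies in a disc of radius $s+\vep$. Now let $\vep\to0$, let $I_0$ increase to $I$, and pass to a limit point of the centers.
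\end{proof}

\begin{proof}[Proof of Theorem~\ref{subcheese}]
Let $K$ be a Swiss cheese with deleted discs $\Delta_j=\Delta(a_j,r_j)$. We first pass to a disc in which the deleted discs are small. By (\ref{newton}), the sum $\sum_{j\geq1}r_j/|x-a_j|$ is finite for almost every $x$. As $K$ has positive area, we can choose such an $x$ in $K\cap\Delta(a_0,r_0)$ lying in none of the closed discs $\ol\Delta_j$.

For $R>0$ let $J(R)$ be the set of $j\geq1$ for which $\Delta_j$ meets $\Delta(x,R)$, and put
\[
s(R)=\sum_{j\in J(R)}r_j,\qquad \eta(R)=\sum_{j\in J(R)}\frac{r_j}{|x-a_j|}.
\]
The sets $J(R)$ decrease to the empty set as $R\to0$, so $\eta(R)\to0$. For $j\in J(R)$ we have $|x-a_j|\leq R+s(R)$, and hence $s(R)\leq\eta(R)(R+s(R))$. Thus $s(R)<R/4$ for small $R$. After a translation, a dilation, and a relabeling, we may therefore assume that
\[
K\cap D=D\sm\bigcup_j\Delta_j,\qquad s:=\sum_jr_j<\tfrac14,
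\]
and that each $\Delta_j$ meets $D$.

Call a sequence of closed discs $B_k=\ol\Delta(b_k,s_k)$, $k=1,2,\ldots$, a \emph{cover} if
\[
|b_k|\leq2,\qquad s_1\geq s_2\geq\cdots\geq0,\qquad \sum_ks_k\leq s,
\]
and each $\Delta_j$ is contained in a single $B_k$. Discs of radius zero are allowed. The discs $\ol\Delta_j$, suitably ordered, form a cover. The bound on $b_k$ is automatic for a disc of radius at most $s$ that contains some $\Delta_j$.

In any cover $s_k\leq s/k$. So the requirement concerning $\Delta_j$ says that $|a_j-b_k|+r_j\leq s_k$ for at least one of the finitely many indices $k\leq s/r_j$. It follows that the covers form a compact set in the topology of coordinatewise convergence of $(b_k,s_k)_k$. On this set $\sum s_k$ is lower semicontinuous and $\sum s_k^2$ is continuous. Among the covers that minimize $\sum s_k$, choose one that maximizes $\sum s_k^2$. From now on we ignore its discs of radius zero. By minimality, each remaining $B_k$ contains some $\Delta_j$.

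This cover has the following property.
\begin{itemize}
\item[($*$)] A compact connected set $\gamma$ with $\len(\gamma\sm\bigcup_kB_k)=0$ meets at most one of the discs $B_k$.
\end{itemize}
Indeed, if $\gamma$ met two or more, then by Lemma~\ref{enclose} we could replace all the discs that meet $\gamma$ by a single disc whose radius is the sum of theirs. After reordering, we would have a cover with the same value of $\sum s_k$ and a larger value of $\sum s_k^2$. Taking $\gamma$ in ($*$) to be a point shows that the discs $B_k$ are pairwise disjoint.

The set $\{|z|:z\in\bigcup_kB_k\}$ has length at most $2s<1/2$. So there is a number $\rho\in(1/2,1)$ such that the circle $C_0=\{|z|=\rho\}$ misses every $B_k$. Let $L$ be the set obtained from $\ol\Delta(0,\rho)$ by deleting the interiors of those $B_k$ that lie inside $C_0$. Each $\Delta_j$ lies in the interior of some $B_k$, so $L\subset K$, and hence $L$ has empty interior. Since $\sum s_k<\rho$, the set $L$ has positive area and is a classical Swiss cheese.

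Suppose that $\gamma$ is a bridge for $L$. Then $\gamma$ meets some $B_k$ inside $C_0$ and is not contained in it. As $B_k$ is at positive distance from $C_0$, there is a subarc $\gamma'$ of $\gamma$ that misses $C_0$, meets $B_k$, and is not contained in $B_k$. Then $\len(\gamma'\sm\bigcup_lB_l)=0$, whereas $\gamma'\sm B_k$ has positive length. So $\gamma'$ meets a second disc of the cover, contrary to ($*$). Thus $L$ has no bridge, and Theorem~\ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conjecture} and Corollary~\ref{regular}]
By \cite{We} there is a Swiss cheese $K$ such that $R(K)$ has no nonzero bounded point derivations. Let $L\subset K$ be given by Theorem~\ref{subcheese}. Inequality (\ref{bpd}) for $L$ at a point would imply the same inequality for $K$. So $R(L)$ has no nonzero bounded point derivations, and Theorem~\ref{conjecture} is proved.

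By \cite{I2} there is a Swiss cheese $K$ such that $R(K)$ is strongly regular. Again let $L\subset K$ be given by Theorem~\ref{subcheese}. Because $K$ has empty interior, the poles of a rational function with poles off $L$ can be moved off $K$ by an arbitrarily small perturbation. So the restrictions of the functions in $R(K)$ are dense in $R(L)$. A function in $R(L)$ that vanishes at $x$ can thus be approximated on $L$ by functions in $R(K)$ that vanish at $x$, and hence by functions in $R(K)$ that vanish near $x$. Therefore $R(L)$ is strongly regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prescribed}]
As in Wermer's example \cite{We}, derivations will be destroyed by deleting many small discs whose radii have small sum. We construct sets $\ol D=K_0\supset K_1\supset\cdots$, each obtained from $\ol D$ by deleting finitely many open discs with disjoint closures contained in $D\sm E$. Let $g_n$ be the minimum of $1$ and the distances between distinct boundary circles of $K_n$. If $E$ is empty, distances to $E$ are understood to be infinite.

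Suppose that $K_{n-1}$ has been constructed. Put
\[
\vep_n=\frac{g_{n-1}}{20\cdot2^{n}},\qquad F_n=\{\,x\in K_{n-1}:\dist(x,E)\geq2/n\,\}.
\]
For $0<\delta\leq1/n$, let $\Lambda(\delta)$ be the set of points $a\in\delta(\Z+i\Z)$ such that $\Delta(a,\delta)\subset K_{n-1}$ and $\dist(a,E)\geq1/n$. We claim that
\begin{equation}\label{diverge}
\sum_{a\in\Lambda(\delta)}\frac{\delta^2}{|x-a|^2}\longrightarrow\infty\quad\hbox{as $\delta\to0$, uniformly for $x\in F_n$.}
\end{equation}

To see this, let $G=\{w\in\intr K_{n-1}:\dist(w,E)>1/n\}$. Each $x\in F_n$ is the vertex of a small open sector contained in $G$, so $\int_G|x-w|^{-2}\,dm(w)=\infty$. Given $M$, choose a continuous function $0\leq\varphi\leq1$ with compact support in $G\sm\{x\}$ such that $\int\varphi(w)|x-w|^{-2}\,dm(w)>M$. For small $\delta$, every lattice point in the support of $\varphi$ belongs to $\Lambda(\delta)$. The Riemann sums of $\varphi(w)|x'-w|^{-2}$ converge uniformly for $x'$ near $x$. So the sum in (\ref{diverge}) exceeds $M$ on a fixed neighborhood of $x$ for all small $\delta$. Compactness of $F_n$ now gives (\ref{diverge}).

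Fix $\delta=\delta_n$ so that the sum in (\ref{diverge}) is at least $n/\vep_n$ on $F_n$. Put $\Lambda_n=\Lambda(\delta_n)$ and $\rho_n=\vep_n\delta_n^2$, and set
\[
K_n=K_{n-1}\sm\bigcup_{a\in\Lambda_n}\Delta(a,\rho_n).
\]
The closures of the new discs are disjoint, lie in $\intr K_{n-1}$, and are at distance at least $1/(2n)$ from $E$. The squares $Q_a$ of side $\delta_n$ centered at the points $a\in\Lambda_n$, with sides parallel to the axes, lie in $D$ and do not overlap. So the radii of the new discs sum to at most $\pi\vep_n$. This completes the construction. Let $K=\bigcap_nK_n$.

Let $z\in K$. At most one $a\in\Lambda_n$ satisfies $|z-a|<\delta_n/2$, and for it $\rho_n/|z-a|\leq1$. For every other $a\in\Lambda_n$ we have $|z-w|\leq3|z-a|$ for all $w\in Q_a$. So by (\ref{newton}),
\begin{equation}\label{bounded}
\sum_{a\in\Lambda_n}\frac{\rho_n}{|z-a|}\leq1+3\vep_n\int_D\frac{dm(w)}{|z-w|}\leq1+6\pi\vep_n\leq2 .
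\end{equation}
Now let $x\in K\sm E$. Then $x\in F_n$ for all large $n$. For such $n$, consider the rational function
\[
f_n(z)=\sum_{a\in\Lambda_n}\frac{(x-a)^2}{|x-a|^2}\cdot\frac{\rho_n}{z-a}.
\]
By (\ref{bounded}), $|f_n|\leq2$ on $K$, while
\[
|f_n'(x)|=\sum_{a\in\Lambda_n}\frac{\rho_n}{|x-a|^2}\geq n .
\]
Thus there is no nonzero bounded point derivation at $x$. In particular $\intr K\subset E$, so $K$ has empty interior. The radii of all the deleted discs sum to at most $\pi/20$, so $K$ is a classical Swiss cheese.

For $x\in E$, the circles introduced at stage $n$ contribute at most $4\pi n^2\vep_n$ to the series in Lemma~\ref{cauchy}. The series therefore converges, and there is a nonzero bounded point derivation at $x$.

Finally, suppose that $\gamma$ is a bridge for $K$. Choose $n$ so that $\gamma$ meets two boundary circles of $K_n$, and let $C$ be one of them. The function $u(z)=\dist(z,C)$ takes every value in $(0,g_n)$ on $\gamma$, and it takes none of these values on a boundary circle of $K_n$. Since $u$ has Lipschitz constant $1$, almost all of $(0,g_n)$ must be covered by the images under $u$ of the circles introduced after stage $n$. These images have total length at most
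\[
2\pi\sum_{k>n}\vep_k\leq\frac{\pi}{10}\,g_n<g_n,
\]
a contradiction. So $K$ has no bridge, and Theorem~\ref{criterion} gives the assertion about the Gleason part.
\end{proof}

\end{document}
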